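\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\dist}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\HH}{\mathsf H}

\begin{document}
\title[Stochastic Volterra equations on symmetric spaces]{Stochastic Volterra equations on symmetric spaces and intrinsic rough covariance processes}
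\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stochastic Volterra processes with fractional kernels on all simply connected symmetric spaces of nonpositive curvature, for every Hurst index $H\in(0,\frac12)$. The equation is intrinsic: its memory term integrates the Riemannian logarithms of the past positions. It is also singular, with a number of ill-defined terms that grows like $1/(2H)$. We prove that the solutions for regularized kernels converge in probability, globally in time, to a limit which does not depend on the regularization. The limit has a generalized Feller lift, and its increments agree to first order with those of fractional Brownian motion. On positive definite matrices this gives a rough covariance model whose dynamics are invariant under all changes of portfolio basis and under inversion.
\end{abstract}

\keywords{stochastic Volterra processes, symmetric spaces, singular stochastic equations, generalized Feller processes, rough covariance models}
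\subjclass[2020]{60H20, 58J65, 60H07, 60J25}
\maketitle

\section{Introduction}\label{sec:intro}

This article develops a solution theory for rough stochastic Volterra equations on curved state spaces. The guiding example is the cone $\mathbb S^d_{++}$ of positive definite matrices. The motivation is the problem, taken up by Cuchiero and Teichmann \cite{CT}, of passing from rough volatility \cite{GJR,BFG} to the covariance matrix of $d$ assets.

For one asset, the basic model takes the logarithm of the variance to be
\begin{equation}\label{eq:RL}
\widehat W_t=\int_0^tK(t-s)\,dW_s,\qquad K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad \alpha=H+\frac12,
\end{equation}
with $H$ around $0.1$. For matrices the geometry is an obstacle, because a convolution needs a linear structure. In \cite{CT} the continuous models are therefore squares of Gaussian Volterra processes (see also \cite{AJ}). The direct Volterra analog of the Wishart equation is solved in \cite{GO} under a drift condition involving $(d-1)K(0)$, which excludes singular kernels.

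On a general manifold one can take the image of a fractional Brownian motion under the exponential map of a fixed point \cite{Co}, but then the dynamics depend on that point. One can also solve a differential equation driven by fractional Brownian motion, as in \cite{BC}. Here the natural approximations converge only for $H>\frac14$ \cite{CQ,Ha}. Below this value one has to select a rough path lift by other means (see e.g.\ \cite{NT,CF,Xu}).

Our approach is to put the Volterra equation itself on the manifold. Inverting the convolution in \eqref{eq:RL} gives, formally,
\[
\int_0^\infty(\widehat W_t-\widehat W_{t-r})\,\pi_\infty(r)\,dr=\dot W_t,\qquad \pi_\infty(r)=\frac{\alpha}{\Gamma(1-\alpha)}\,r^{-1-\alpha}.
\]
Only differences of positions occur, and these have a Riemannian counterpart. With an orthonormal frame $\sigma$ and a drift $b$ we arrive at
\begin{equation}\label{eq:formal}
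-\int_0^\infty\log_{X_t}(X_{t-r})\,\pi_\infty(r)\,dr=b(X_t)+\sigma(X_t)\dot W_t .
\end{equation}
Without the right hand side, this says that $X_t$ is a Riemannian center of mass \cite{Ka} of its own past. To our knowledge the equation has not been studied before.

Equation \eqref{eq:formal} has no classical meaning. In coordinates it contains the terms $\int(X_{t-r}-X_t)^{\otimes k}r^{-1-\alpha}dr$. For a path of regularity $H$ they fail to converge absolutely at $r=0$ whenever $k\le1+1/(2H)$. If $K$ is replaced by a bounded kernel such as $K(\cdot+\eps)$, however, \eqref{eq:formal} becomes an ordinary It\^o equation with memory. On symmetric spaces of nonpositive curvature, and for all $H\in(0,\frac12)$, we prove the following.
\begin{itemize}
\item The regularized solutions converge in probability on every time interval. The limit is adapted to $W$, does not depend on the regularization, and is equivariant in law under all isometries. Read in the frame $\sigma$, its increments are those of $\widehat W$ up to a higher order error (Theorem \ref{thm:main}).
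\item The solution can be restarted from its rough past. The resulting Markovian lift is a generalized Feller process in the sense of \cite{DT,CT} (Theorem \ref{thm:Feller}).
\end{itemize}

The proof does not treat the singular terms one by one. Since isometries map solutions to solutions, the Malliavin derivative of the solution satisfies a linear equation with \emph{no} singular term. It is therefore a Lipschitz function of the H\"older path of the solution. We apply the Gaussian Poincar\'e inequality to the \emph{normalized} difference of two approximations. By symmetry this difference is centered, and its derivative is small. Hence it cannot have norm of order one, and the two approximations must be close. This argument needs strong mean reversion, which we remove afterwards by a deterministic estimate based on the convexity of the distance.

Several ingredients have precedents. The Poincar\'e inequality was brought to singular equations in \cite{LOTT}, and it is combined with centering by symmetry in \cite{CM}. In both works it is applied inductively to the terms of an expansion. Manifold valued singular heat equations are treated with regularity structures in \cite{BGHZ}. Our splitting of the solution into a rough and a regular factor follows \cite{Do,DPD}, with a free scale as in \cite{GH}. The deterministic estimate combines the doubling of variables of \cite{IL} with the coupling of L\'evy measures of \cite{LW}.

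Section \ref{sec:not} fixes the geometric setting. Section \ref{sec:setup} introduces the regularized equations and proves linear estimates. Section \ref{sec:group} contains the probabilistic argument and Section \ref{sec:global} the deterministic one. The main theorems are stated and proved in Section \ref{sec:main}, and applied to covariance modeling in Section \ref{sec:cov}.

\subsection{Notation and some geometric notions}\label{sec:not}

Our references for the geometry are \cite{He,BGS}. Throughout, $M$ is a simply connected Riemannian symmetric space of nonpositive curvature, with distance $\dist$ and base point $o$. The inverse $\log_x:M\to T_xM$ of the exponential map is globally defined and smooth.

Let $G$ be the full isometry group and $G_o$ the stabilizer of $o$. We write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the Lie algebra of $G_o$ and $\mathfrak p\cong T_oM$, and fix an $\Ad(G_o)$-invariant scalar product on $\mathfrak g$.

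By the Iwasawa decomposition, a closed subgroup $S\subset G$ acts simply transitively on $M$. We identify $M$ with $S$, the point $o$ with the unit, and $T_oM$ with the Lie algebra of $S$. Left translation gives an orthonormal frame $\sigma(x):T_oM\to T_xM$. With $\ell:=\log_o$ we have
\[
\sigma(x)^{-1}\log_xx'=\ell(x^{-1}x').
\]
We use the following standard facts.
\begin{itemize}
\item The distance is geodesically convex on $M\times M$, and each $\log_x$ is $1$-Lipschitz.
\item Since the curvature is bounded, $|\nabla_x\log_xx'|\le C(1+\dist(x,x'))$.
\item Right translations by the elements of a compact subset of $S$ are uniformly Lipschitz.
\end{itemize}

\begin{lemma}\label{lem:fixed}
The only vector of $\mathfrak g$ fixed by $\Ad(G_o)$ is $0$.
\end{lemma}

\begin{proof}
The geodesic symmetry acts as $-1$ on $\mathfrak p$, so a fixed vector lies in $\mathfrak k$. We consider each de Rham factor separately. For the Euclidean factor, a skew matrix commuting with the orthogonal group vanishes. For an irreducible factor, the center of $\mathfrak k$ is trivial unless the factor is Hermitian, and then it is spanned by the complex structure \cite[Chapter VIII]{He}. Every Hermitian symmetric space has an antiholomorphic isometry fixing $o$ (see e.g.\ \cite{Le}), and this isometry reverses the complex structure.
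\end{proof}

For $\mathbb S^d_{++}$ one can see this directly: $\mathfrak g=\mathfrak{gl}_d$, inversion forces a fixed matrix to be skew, and coordinate sign changes force it to be diagonal.

For paths in a normed space we set $\|u\|_\gamma=\sup|u_t|+\sup|u_t-u_s|/|t-s|^\gamma$. The Malliavin derivative is denoted by $D$, and $D_h$ is the derivative in the direction $\int_0^\cdot h_s\,ds$. For even $p$ and $F\in\mathbb D^{1,p}$ we have the Poincar\'e inequality \cite[Proposition 3.1]{NPR}
\begin{equation}\label{eq:Poincare}
\E|F-\E F|^p\le C_p\,\E\|DF\|_{L^2}^p .
\end{equation}

\section{Volterra equations on symmetric spaces}\label{sec:setup}

\subsection{Definitions}

\begin{assumption}\label{ass}
We fix $H\in(0,\frac12)$, $\alpha=H+\frac12$ and $\gamma\in(\frac H2,H)$. The drift $b$ is a locally Lipschitz vector field with $|b(x)|\le C(1+\dist(x,o))$, and $W$ is a standard Brownian motion in $T_oM$.
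\end{assumption}

The initial condition is a whole past. It belongs to the space
\[
\mathcal E=\Big\{\x:(-\infty,0]\to M\ \Big|\ \|\x\|:=\dist(\x_0,o)+\sup_{s\ne t}\frac{\dist(\x_s,\x_t)}{|t-s|^\gamma}<\infty\Big\},
\]
which carries the topology of locally uniform convergence.

\begin{definition}\label{def:reg}
A \emph{regularization} is a sequence of numbers $a_n>0$ and measurable functions $\pi_n$ such that $\pi_n\to\pi_\infty$ almost everywhere and, for some $C_0$ and some $\eps_n\to0$,
\begin{equation}\label{eq:adm}
C_0^{-1}\le a_n\eps_n^{\alpha-1}\le C_0,\qquad C_0^{-1}\le\pi_n(r)(r+\eps_n)^{1+\alpha}\le C_0\quad(r>0).
\end{equation}
The \emph{regularized equation} with past $\x^n\in\mathcal E$ is
\begin{equation}\label{eq:reg}
a_n\,d^\nabla X^n_t=\Big(\int_0^\infty\log_{X^n_t}(X^n_{t-r})\,\pi_n(r)\,dr+b(X^n_t)\Big)dt+\sigma(X^n_t)\,dW_t,
\end{equation}
with $X^n=\x^n$ on $(-\infty,0]$.
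\end{definition}

Here $d^\nabla$ is the It\^o differential of the Levi-Civita connection. That is, the equation $a\,d^\nabla X=F\,dt+\sigma\,dW$ means that, for all smooth $f$,
\[
a\,df(X)=\langle\nabla f,F\,dt+\sigma\,dW\rangle+\frac1{2a}\Delta f\,dt.
\]
The coefficients of \eqref{eq:reg} are locally Lipschitz, and It\^o's formula for $f=\dist(\cdot,o)^2$ excludes explosion. So there is a unique global strong solution.

Set $a_\infty=0$. For $n\le\infty$ we write
\begin{align*}
\mathcal L_n\eta(t)&=a_n\dot\eta_t+\int_0^\infty(\eta_t-\eta_{t-r})\pi_n(r)\,dr,\\
\phi_n(\xi)&=a_n\xi+\int_0^\infty(1-e^{-\xi r})\pi_n(r)\,dr,
\end{align*}
so that $\phi_\infty(\xi)=\xi^\alpha$. If $M$ is Euclidean and the past is constant, then \eqref{eq:reg} is the usual stochastic Volterra equation whose kernel $K_n$ has Laplace transform $1/\phi_n$.

\begin{example}
The simplest regularization is $a_n=\eps_n^{1-\alpha}$, $\pi_n=\pi_\infty(\cdot+\eps_n)$.

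The shifted kernels $K_n=K(\cdot+\eps_n)$, used in \cite{CT,GO}, give another one. Indeed, the reciprocal of the Laplace transform of $K(\cdot+1)$ is a complete Bernstein function \cite[Theorem 7.3]{SSV}. It thus has the form of $\phi_n$, for a pair $(a,\pi)$ with $\pi$ completely monotone. Its expansion at $\xi=\infty$ gives $a=1/K(1)$ and $\pi(0+)<\infty$. Karamata's Tauberian theorem and the monotone density theorem give $\pi\sim\pi_\infty$ at infinity. By scaling, $a_n=\eps_n^{1-\alpha}a$ and $\pi_n=\eps_n^{-1-\alpha}\pi(\cdot/\eps_n)$.
\end{example}

\subsection{Rescaling}\label{sec:scaling}

Fix $T>0$, a regularization, and pasts $\x^n\to\x$ with $\|\x^n\|\le\mathsf m$, where $\mathsf m\ge1$. Fix an even integer $p$ with $p(H-\gamma)>1$. We make three reductions.

First, we apply the isometry $(\x^n_0)^{-1}\in S$. It preserves $\sigma$, translates $b$, and moves the starting point to $o$. Second, we replace the past by the constant path $o$ and compensate by adding to the drift the term
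\begin{equation}\label{eq:past}
\int_t^\infty(\log_x\x^n_{t-r}-\log_xo)\,\pi_n(r)\,dr.
\end{equation}
Third, we stretch $[0,T]$ to $[0,\Lambda]$, where $\Lambda\ge2$ is a large parameter. With $\rho=T/\Lambda$, this replaces $(a_n,\pi_n,\eps_n)$ by $(\rho^{\alpha-1}a_n,\rho^{1+\alpha}\pi_n(\rho\,\cdot),\eps_n/\rho)$, which is again a regularization with the same $C_0$. The drift is multiplied by $\rho^\alpha$ and the noise by $\rho^H$.

We keep the old names for the new objects and consider only those $n$ for which the new $\eps_n$ is at most $1$. Put
\[
\theta=(T/\Lambda)^H,\qquad\delta=\Lambda^{-\gamma},\qquad\kappa=\theta\Lambda^{1/p},\qquad\varsigma=(\kappa/\delta)^p=T^{pH}\Lambda^{1-p(H-\gamma)} .
\]
All four quantities tend to $0$ as $\Lambda\to\infty$. Constants $c,C$ may depend on $M,H,\gamma,p,T,C_0$ and $b$, but not on $n$, $\Lambda$ or $\mathsf m$. We write $C_\Lambda$ when dependence on $\Lambda$ and $\mathsf m$ is allowed.

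In Stratonovich form on the group $S$, the equation now reads
\begin{equation}\label{eq:X}
a_nX_t^{-1}\circ dX_t=\Big(\int_0^\infty\ell(X_t^{-1}X_{t-r})\pi_n(r)dr+b_n(t,X_t)+c_n\Big)dt+\theta\,dW_t,
\end{equation}
with $X=o$ on $(-\infty,0]$. The vector $c_n=-\frac{\theta^2}{2a_n}\sum_i(\nabla_{\sigma_i}\sigma_i)(o)$ is constant, and $b_n$ is the total drift read in the frame $\sigma$. Since $\log_x$ is $1$-Lipschitz, \eqref{eq:adm} and \eqref{eq:past} give
\begin{equation}\label{eq:bn}
|b_n(t,x)|\le C\mathsf m\delta\,w(t)+C\Lambda^{-\alpha}\dist(x,o),\qquad w(t):=1+(t+\eps_n)^{\gamma-\alpha}.
\end{equation}
For each $t>0$, dominated convergence shows that $b_n(t,\cdot)$ converges locally uniformly to some $b_\infty(t,\cdot)$. On any compact set, $b_\infty(t,\cdot)$ is Lipschitz with constant $C_\Lambda t^{\gamma-\alpha}$. This holds because $|\nabla_x(\log_xx'-\log_xo)|\le C\dist(x',o)$ for $x$ in that set and all $x'$.

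\subsection{Linear estimates}

\begin{lemma}\label{lem:symbol}
For $\operatorname{Re}\xi\ge0$ we have $\operatorname{Re}\phi_n(\xi)\ge0$ and $|\phi_n(\xi)|\ge c|\xi|^\alpha$. Moreover, $\phi_n\to\phi_\infty$ locally uniformly, and $K_n\to K$ in $L^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Keeping only $r\le1/|\xi|$ in the integral gives $\operatorname{Re}\phi_n(\xi)\ge c|\xi|^\alpha(1+\eps_n|\xi|)^{-1-\alpha}$. This suffices when $\eps_n|\xi|$ is bounded. When $\eps_n|\xi|$ is large,
\[
|\phi_n(\xi)|\ge a_n|\xi|-2\|\pi_n\|_{L^1}\ge c\,\eps_n^{1-\alpha}|\xi|\ge c|\xi|^\alpha.
\]
The convergence of $\phi_n$ follows by dominated convergence. That of $K_n$ follows from Plancherel's theorem on the line $\operatorname{Re}\xi=1$, since $\alpha>\frac12$.
\end{proof}

From now on, vector valued paths vanish on $(-\infty,0]$, and $L^q=L^q(0,\Lambda)$. For $\beta\in(\frac12,1)$ let $\HH^\beta$ be the space of such paths on $(-\infty,\Lambda]$ which extend to the Sobolev space $H^\beta(\mathbb R)$, with the quotient norm. Then
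\begin{equation}\label{eq:Sobolev}
\|\eta\|_{\beta-1/2}\le C\|\eta\|_{\HH^\beta},\qquad\|\eta-\eta_{\cdot-r}\|_{L^2}\le C(r\wedge1)^\beta\|\eta\|_{\HH^\beta}.
\end{equation}

Let $R_n=(1+\mathcal L_n)^{-1}$. By Lemma \ref{lem:symbol} and the Paley--Wiener theorem, $R_n$ is the convolution with a kernel in $L^2(\mathbb R_+)$. Let $\bar\pi_n$ be the measure $\pi_n(r)dr$ plus a unit mass at $r=\infty$; at time $-\infty$ a path takes its initial value. Given a smooth matrix valued function $A$ with $A(x,x)=0$, we define
\[
Q_n[u]\eta(t)=\int A(u_t,u_{t-r})(\eta_{t-r}-\eta_t)\,\bar\pi_n(dr).
\]

\begin{lemma}\label{lem:linear}
Let $\frac{1+H}2<\beta<\alpha$. The following bounds are uniform in $n\le\infty$ and in the length of the time interval.
\begin{enumerate}
\item The operator $R_n$ is bounded from $L^2$ to $\HH^\alpha$. If $\frac12\le\frac1q<\frac12+\alpha-\beta$, it is bounded from $L^q$ to $\HH^\beta$, and $R_n\to R_\infty$ in that operator norm.
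\item For $u,u'$ in a bounded set of $C^{H/2}$,
\[
\|Q_n[u]-Q_n[u']\|_{\HH^\beta\to L^2}\le C\|u-u'\|_{H/2},\qquad Q_n[0]=0.
\]
Moreover, $Q_n[u]\to Q_\infty[u]$ in operator norm, uniformly on such sets.
\end{enumerate}
\end{lemma}

\begin{proof}
On the imaginary axis, $|1+\phi_n(\xi)|^{-1}\le C(1+|\xi|)^{-\alpha}$. Hence the functions $(1+|\xi|)^\beta/(1+\phi_n(\xi))$ are bounded and convergent in $L^s$, where $\frac1s=\frac1q-\frac12$. The Hausdorff--Young and H\"older inequalities give (i).

Write $A(x,x')=A_1(x,x')(x'-x)$ with $A_1$ smooth. Then
\[
|A(u_t,u_{t-r})-A(u'_t,u'_{t-r})|\le C\|u-u'\|_{H/2}(r\wedge1)^{H/2}.
\]
Since $\beta+H/2>\alpha$, the function $(r\wedge1)^{\beta+H/2}r^{-1-\alpha}$ is integrable. Now (ii) follows from \eqref{eq:Sobolev}, Minkowski's inequality and dominated convergence.
\end{proof}

\section{Approximation results for the mean reverting equation}\label{sec:group}

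In this section we study the auxiliary process $z=z^n$ on $[0,\Lambda]$ given by
\begin{equation}\label{eq:z}
a_n\,d^\nabla z_t=\int\log_{z_t}(z_{t-r})\,\bar\pi_n(dr)\,dt+\theta\,\sigma(z_t)\,dW_t,\qquad z=o\text{ on }(-\infty,0].
\end{equation}
The atom of $\bar\pi_n$ contributes the drift $\log_{z_t}o$. In the original time scale this is a very strong mean reversion.

For paths with values in a Hilbert space we use the norm
\[
N(u)^p=\int_0^\Lambda|u_t|^pdt+\iint_{[0,\Lambda]^2,\ |t-s|\le1}\frac{|u_t-u_s|^p}{|t-s|^{2+p\gamma}}\,ds\,dt .
\]
The Sobolev embedding on unit intervals gives $\|u\|_\gamma\le CN(u)$. Consequently $N(uv)\le CN(u)N(v)$, and composition with a smooth map is Lipschitz for $N$ on a small ball around $0$.

Throughout this section we fix $\beta$ with $\gamma+\frac1p+\frac12<\beta<\alpha$. An operator $\mathcal T:L^2\to\HH^\beta$ can be viewed as the path of linear maps $h\mapsto(\mathcal Th)_t$. By \eqref{eq:Sobolev} this path is H\"older of order $\beta-\frac12>\gamma+\frac1p$, so
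\begin{equation}\label{eq:NT}
N(\mathcal T)\le C\Lambda^{1/p}\|\mathcal T\|_{L^2\to\HH^\beta}.
\end{equation}

\subsection{The Malliavin derivative}

Let $\mathsf G$ be one of the groups $G$ and $S$. Its Lie algebra contains $T_oM$. Let $\Phi$ be a smooth map from $\mathsf G$ to its Lie algebra with $\Phi(e)=0$ and $d\Phi_e=I$. For a Brownian motion $B$ in $T_oM$ and a constant vector $\mathsf c$, consider
\begin{equation}\label{eq:Z}
a_nZ_t^{-1}\circ dZ_t=\Big(\int\Phi(Z_t^{-1}Z_{t-r})\,\bar\pi_n(dr)+\mathsf c\Big)dt+\theta\,dB_t,
\end{equation}
with $Z=e$ on $(-\infty,0]$. Equation \eqref{eq:z} is the case $\mathsf G=S$, $\Phi=\ell$, $\mathsf c=c_n$.

Write \eqref{eq:Z} in It\^o form in exponential coordinates near $e$. Multiply the coefficients, in each variable, by a fixed smooth radial cutoff which equals $1$ near $0$. Let $Y^n$ solve the resulting equation, so that $Z=\exp Y^n$ until $Y^n$ leaves a fixed ball.

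The new coefficients are bounded with bounded derivatives. Hence $Y^n_t$ lies in every $\mathbb D^{1,q}$, and $D_hY^n$ solves the variational equation \cite{KS}. For fixed $n$, both $N(Y^n)$ and $N(DY^n)$ have moments of all orders, because $\gamma+\frac1p<\frac12$.

\begin{proposition}\label{prop:D}
There are $\delta_0>0$, a smooth matrix function $J$ with $J(0)=I$, and operators $\mathcal T_n(u):L^2\to\HH^\beta$, defined for $N(u)\le\delta_0$ and $n\le\infty$, such that
\[
D_hY^n_t=\theta J(Y^n_t)\,(\mathcal T_n(Y^n)h)_t\qquad\text{on }\{N(Y^n)\le\delta_0\}.
\]
These operators are compact, uniformly bounded, and uniformly Lipschitz in $u$ for $\|\cdot\|_{H/2}$. Moreover $\mathcal T_n(0)=R_n$, and $\mathcal T_n(u)\to\mathcal T_\infty(u)$ uniformly in $u$. Neither $\delta_0$ nor the bounds depend on $n$, $\Lambda$, $\theta$ or $\mathsf c$.
\end{proposition}

\begin{proof}
Let $Z^s$ be driven by $B+s\int h$, and denote the integral in \eqref{eq:Z} by $F_t(Z)$. In the equation for $g=Z^sZ^{-1}$ both the noise and $\mathsf c$ cancel:
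\[
a_n\,g_t^{-1}\dot g_t=\Ad_{Z_t}\big(F_t(Z^s)-F_t(Z)+s\theta h_t\big).
\]
Put $\eta=\partial_sg|_{s=0}$ and $\Phi'(g)v=\partial_s\Phi(e^{sv}g)|_{s=0}$. We have $(Z^s_t)^{-1}Z^s_{t-r}=Z_t^{-1}g_t^{-1}g_{t-r}Z_{t-r}$. The variational equation is therefore
\[
a_n\dot\eta_t=\int\Ad_{Z_t}\Phi'(Z_t^{-1}Z_{t-r})\Ad_{Z_t}^{-1}(\eta_{t-r}-\eta_t)\,\bar\pi_n(dr)+\theta\Ad_{Z_t}h_t .
\]
The function $A(x,x')=\Ad_{e^x}\Phi'(e^{-x}e^{x'})\Ad_{e^{-x}}-I$ vanishes on the diagonal. As long as $Z=\exp Y^n$, the equation reads
\[
(1+\mathcal L_n)\eta=Q_n[Y^n]\eta+\theta\Ad_Zh .
\]
Moreover $D_hY^n=J(Y^n)\eta$, where $J$ is the inverse of the right trivialized differential of $\exp$.

By Lemma \ref{lem:linear} we can choose $\delta_0$ so that $\|R_nQ_n[u]\|\le\frac12$ on $\HH^\beta$ whenever $N(u)\le\delta_0$. Set
\[
\mathcal T_n(u)=(I-R_nQ_n[u])^{-1}R_n\Ad_{e^u}.
\]
The assertions follow from that lemma and the compactness of the embedding $\HH^\alpha\subset\HH^\beta$.
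\end{proof}

For fixed $\Lambda$, choose numbers $e_{nm}>0$ with $e_{nm}\ge\sup_u\|\mathcal T_n(u)-\mathcal T_m(u)\|$ and $e_{nm}\to0$ as $n,m\to\infty$. By \eqref{eq:NT}, wherever the paths involved have $N$-norm at most $\delta_0$,
\begin{align}
N(DY^n)&\le C\kappa,\label{eq:D1}\\
N(DY^n-DY^m)&\le C\kappa\,\big(N(Y^n-Y^m)+e_{nm}\big),\label{eq:D2}\\
N(DY^n-\theta R_n)&\le C\kappa\,N(Y^n).\label{eq:D3}
\end{align}

\subsection{Convergence on the isometry group}

The frame $\sigma$ is not equivariant under $G_o$. To obtain a symmetry that acts on all approximations at once, we lift \eqref{eq:z} to $G$.

In this subsection let $\mathsf G=G$, $\mathsf c=0$ and
\[
\Phi(g)=\log_o(go)+\Phi_{\mathfrak k}(g)\in\mathfrak p\oplus\mathfrak k.
\]
Here $\Phi_{\mathfrak k}(e^x)$ is the $\mathfrak k$-component of $x$ times a radial cutoff, and $\Phi_{\mathfrak k}$ vanishes outside a small neighborhood of $e$. Then $\Phi(kgk^{-1})=\Ad_k\Phi(g)$ for $k\in G_o$.

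Call a random path $U$ in $\mathfrak g$ \emph{equivariant} if $U(\Ad_kB)=\Ad_kU(B)$ almost surely for each $k\in G_o$. All the $Y^n$ are equivariant, and so is the Wiener integral $R_n\dot B$. By Lemma \ref{lem:fixed}, an integrable equivariant path is centered. Applying \eqref{eq:Poincare} to $U_t$ and to $U_t-U_s$, and integrating in time, we get
\begin{equation}\label{eq:PN}
\E N(U)^p\le C\,\E N(DU)^p .
\end{equation}
We also use that $\|D(N(U))\|_{L^2}\le N(DU)$, which holds because $N$ is a norm.

\begin{proposition}\label{prop:G}
For all large $\Lambda$, each of the events
\[
\{N(Y^n)>2\delta\},\qquad\{N(Y^n-Y^m)>e_{nm}\},\qquad\{N(Y^n-\theta R_n\dot B)>\delta^2\}
\]
has probability at most $C\varsigma$.
\end{proposition}

\begin{proof}
Let $\chi:\mathbb R_+\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $\chi_n=\chi(N(Y^n)/\delta)$, and take $\Lambda$ so large that $3\delta\le\delta_0$. By \eqref{eq:D1}, $\|D\chi_n\|\le C\kappa/\delta$. So the equivariant path $U=\chi_nY^n$ satisfies $N(DU)\le C\kappa$, and \eqref{eq:PN} yields
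\begin{equation}\label{eq:gap}
\PP(\delta\le N(Y^n)\le2\delta)\le C\varsigma .
\end{equation}

We must show that the bulk of the mass lies below this gap. Let $\Xi\in[0,1]$ be a fixed smooth function of $N(Y^n)/\delta$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Both $\Xi(1-\Xi)$ and $D\Xi$ are bounded and vanish outside the event in \eqref{eq:gap}. Hence
\[
\E\Xi\,(1-\E\Xi)=\E[\Xi(1-\Xi)]+\operatorname{Var}\Xi\le C\varsigma .
\]
The same bound holds if the noise level $\theta$ in \eqref{eq:Z} is replaced by any $\theta'\in[0,\theta]$, with $\delta$ unchanged. For fixed $n$, the number $\E\Xi$ is continuous in $\theta'$ and vanishes at $\theta'=0$. Once $C\varsigma<\frac14$, it can never equal $\frac12$. Thus $\E\Xi\le2C\varsigma$, which is the first claim.

For the second claim let $\Delta=Y^n-Y^m$ and consider the equivariant path
\[
U=\chi_n\chi_m\,\frac{\Delta}{N(\Delta)+e_{nm}} .
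\]
By the chain rule and \eqref{eq:D2},
\[
N(DU)\le\|D(\chi_n\chi_m)\|+2\chi_n\chi_m\frac{N(D\Delta)}{N(\Delta)+e_{nm}}\le C\kappa/\delta .
\]
So $\E N(U)^p\le C\varsigma$. On the other hand, $N(U)\ge\frac12$ whenever $\chi_n=\chi_m=1$ and $N(\Delta)>e_{nm}$. Together with the first claim this proves the second.

The third claim follows in the same way from \eqref{eq:D3}, with $\Delta=Y^n-\theta R_n\dot B$ and $U=\chi_n\Delta/(N(\Delta)+\delta^2)$.
\end{proof}

\subsection{Projection to the symmetric space}

Let $\mathcal Z$ be the set of paths $\exp_Su$ with $u_0=0$ and $N(u)\le C_1\delta$. The constant $C_1$ is chosen so that $e^Yo\in\mathcal Z$ for every path $Y$ in $\mathfrak g$ with $N(Y)\le2\delta$. The set $\mathcal Z$ is compact for the uniform distance $\dist_\infty$, and its elements satisfy
\begin{equation}\label{eq:good}
\dist(z_s,z_t)\le C\delta\,(|t-s|\wedge1)^\gamma .
\end{equation}

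\begin{proposition}\label{prop:z}
For all large $\Lambda$, the solutions of \eqref{eq:z} have the following properties.
\begin{enumerate}
\item Outside an event of probability $C\varsigma$, we have $z^n\in\mathcal Z$ and
\[
\sup|\ell(z^n)-\theta R_n\dot W|\le C\delta^2 .
\]
\item There are copies $(\tilde z^n,W^n)$ of the pairs $(z^n,W)$, defined on one probability space, such that for all $\iota>0$
\[
\limsup_{n,m\to\infty}\PP\big(\dist_\infty(\tilde z^n,\tilde z^m)+\sup|W^n-W^m|>\iota\big)\le C\varsigma .
\]
\item Every subsequence has a further subsequence along which, for all $\iota>0$,
\[
\limsup_{n,m\to\infty}\PP\big(\dist_\infty(z^n,z^m)>\iota\big)\le C\varsigma .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z^n$ solve \eqref{eq:Z} on $G$, and put
\[
\tilde z^n=Z^no,\qquad W^n=\int\mathsf k(Z^n)\,dB,\qquad\mathsf k(g)=\sigma(go)^{-1}g_* .
\]
The maps $\mathsf k(g)$ are orthogonal, so $W^n$ is a Brownian motion.

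The curve $s\mapsto ge^{sv}o$ has initial velocity $g_*v_{\mathfrak p}$, and it is a geodesic when $v\in\mathfrak p$. Also $g_*\log_o(g^{-1}g'o)=\log_{go}(g'o)$. It\^o's formula therefore shows that $\tilde z^n$ solves \eqref{eq:z} with noise $W^n$. Since $G_o$ is compact, $Z^n$ does not explode.

Outside the first two events of Proposition \ref{prop:G}, taken for $n$ and $m$, we have $\dist_\infty(\tilde z^n,\tilde z^m)\le Ce_{nm}$. There the quadratic variation of $W^n-W^m$ is at most $C\Lambda e_{nm}^2$. This proves (ii).

It suffices to prove (i) for the copies. Outside an event of probability $C\varsigma$, we have $\tilde z^n\in\mathcal Z$, $|\mathsf k(Z^n)-I|\le C\delta$, and
\[
\ell(\tilde z^n)=Y^n_{\mathfrak p}+O(\delta^2)=\theta R_n\dot B+O(\delta^2).
\]
The difference $\theta R_n(\dot W^n-\dot B)$ is a stochastic convolution with integrand $\mathsf k(Z^n)-I$. Set this integrand to zero once it exceeds $C\delta$. By the Burkholder--Davis--Gundy inequality and \eqref{eq:NT}, the resulting path has $\E N^p\le C(\kappa\delta)^p$. Its norm is thus at most $\delta^2$ outside an event of probability $C\varsigma$, which proves (i).

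For (iii) we apply Proposition \ref{prop:D} with $\mathsf G=S$ and $B=W$. Let $Y^n$ now denote the corresponding process, and put $U^n=\chi(N(Y^n)/(C_1\delta))Y^n$. Then $z^n=\exp_SU^n$ whenever $z^n\in\mathcal Z$. Moreover $N(U^n)\le3C_1\delta$, and
\[
|D_hU^n_t|\le C_\Lambda\|\mathcal T_n(Y^n)h\|_{\HH^\beta}\,1_{\{N(Y^n)\le\delta_0\}} .
\]
The ball $\{N\le\delta_0\}$ is compact in $C^{H/2}$. So the $\mathcal T_n(u)$ form a norm compact family of compact operators.

Let $\Pi_j$ be the projection on the first $j$ vectors of an orthonormal basis of $L^2$, and let $\mathcal G_j$ be generated by the corresponding Wiener integrals. The Poincar\'e inequality in the remaining coordinates gives
\[
\sup_n\E\big|U^n_t-\E[U^n_t\,|\,\mathcal G_j]\big|^2\le C_\Lambda\sup_{n,u}\|\mathcal T_n(u)(I-\Pi_j)\|^2\longrightarrow0\quad(j\to\infty).
\]
For fixed $j$, the conditional expectations are bounded in the Gaussian Sobolev space $W^{1,2}(\mathbb R^j)$, which embeds compactly in the Gaussian $L^2$ space. Hence $(U^n_t)_n$ is relatively compact in $L^2(\PP)$ for each $t$. The paths $U^n$ are equicontinuous, so along a subsequence they converge uniformly in probability. Together with (i) this gives (iii).
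\end{proof}

\section{Removing the mean reversion}\label{sec:global}

Let $X$ and $z$ solve \eqref{eq:X} and \eqref{eq:z} with the same noise, and write $X_t=y_tz_t$ in the group $S$. The noise and the constant $c_n$ cancel, and $y$ solves
\begin{equation}\label{eq:y}
\begin{split}
a_n\,y_t^{-1}\dot y_t={}&\int_0^\infty\Psi(y_t^{-1}y_{t-r},z_t,z_{t-r})\,\pi_n(r)\,dr\\
&+\Ad_{z_t}\big(b_n(t,y_tz_t)-\ell(z_t^{-1})\big),
\end{split}
\end{equation}
with $y=o$ on $(-\infty,0]$, where
\[
\Psi(g,z,z')=\Ad_z\big(\ell(z^{-1}gz')-\ell(z^{-1}z')\big).
\]
We study \eqref{eq:y} for a deterministic path $z\in\mathcal Z$. The key is the following H\"older estimate, which is linear in the forcing and needs no smallness. We drop the index $n$ and put $\omega(\tau)=(\tau+\eps)^\alpha$.

\begin{lemma}\label{lem:Schauder}
Let $t_1\le\Lambda$. Let $y:(-\infty,t_1]\to M$ be equal to $o$ on $(-\infty,0]$ and of class $C^1$ on $[0,t_1]$. Suppose that for some $F\ge0$
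\[
a\dot y_t=\int_0^\infty\log_{y_t}(y_{t-r})\,\pi(r)\,dr+f_t,\qquad|f_t|\le Fw(t)+C\Lambda^{-\alpha}\dist(y_t,o).
\]
Then $\dist(y_s,y_t)\le C'F\,\omega(t-s)\,w(t)$ for $0\le s\le t\le t_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the distance from $o$.} Let $m(t)=\dist(y_t,o)$. By convexity, $\mathcal Lm(t)\le|f_t|$ wherever $m(t)>0$. By Lemma \ref{lem:symbol} there is a number $\mu$ of order $1/\Lambda$ with $\phi(\mu)\ge2C\Lambda^{-\alpha}$.

Suppose that $e^{-\mu t}m(t)$ attains a positive maximum over $[0,t']$ at $t$. Then $\dot m(t)\ge\mu m(t)$ and $m(t-r)\le e^{-\mu r}m(t)1_{\{r<t\}}$. So $\mathcal Lm(t)$ dominates both $\phi(\mu)m(t)$ and $m(t)\int_t^\infty\pi$. Averaging these two bounds gives $m(t)\int_t^\infty\pi\le2Fw(t)$. Since the product $\omega w$ is increasing, we conclude that
\begin{equation}\label{eq:sup}
m(t)\le C_2F\,\omega(t)w(t)\qquad\text{for all }t\in[0,t_1].
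\end{equation}
In particular $|f_t|\le CFw(t)$.

\emph{Step 2: localization.} Fix $s_0<t_0$. If $s_0\le\eps$ or $s_0\le t_0/2$, the claim for this pair follows from \eqref{eq:sup}. Assume the contrary. Take a smooth $\psi_0\ge0$ which equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$, and set
\[
\psi(s)=2C_2F\omega(s_0)w(s_0)\,\psi_0(s/s_0),\qquad L=\max_{0\le s\le t\le t_0}\frac{\dist(y_s,y_t)-\psi(s)}{\omega(t-s)} .
\]
Because $s_0>\eps$, \eqref{eq:adm} gives $|\mathcal L\psi|\le CFw(s_0)$. We have $\psi(s_0)=0$ and $w(s_0)\le2w(t_0)$, so it suffices to prove $L\le CFw(s_0)$.

We may assume $L>0$. Then
\begin{equation}\label{eq:touch}
\dist(y_{s'},y_{t'})\le L\,\omega(t'-s')+\psi(s')\qquad\text{for all }-\infty<s'\le t'\le t_0,
\end{equation}
with equality at some pair $0\le s<t$. Let $\tau=t-s$.

If $s\le s_0/2$, then \eqref{eq:sup} and $L>0$ force $t>s_0$. In that case $\tau\ge t/2$, and \eqref{eq:sup} gives $L\le4C_2Fw(s_0)$. It remains to treat $s>s_0/2$, where $|f_s|+|f_t|\le CFw(s_0)$.

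\emph{Step 3: coupling the two pasts.} Let $\dist'$ be the differential of $\dist$ at $(y_t,y_s)$. Shifting both times to the left in \eqref{eq:touch} shows that
\begin{equation}\label{eq:first}
\psi'(s)\le\dist'(\dot y_t,\dot y_s).
\end{equation}
By convexity of $\dist$ on $M\times M$, for all $r,r'>0$,
\begin{equation}\label{eq:convex}
\dist'(\log_{y_t}y_{t-r},\log_{y_s}y_{s-r'})\le\dist(y_{t-r},y_{s-r'})-L\omega(\tau)-\psi(s).
\end{equation}
Let $\nu(r)=(2C_0)^{-1}(r+\tau+\eps)^{-1-\alpha}$, so that $2\nu(r)\le\pi(r)\wedge\pi(r+\tau)$. We integrate \eqref{eq:convex} against the measure consisting of
\begin{itemize}
\item the pairs $(r+\tau,r)$, with density $\nu(r)$;
\item the pairs $(r,r+\tau)$, with density $\nu(r)$;
\item the pairs $(r,r)$, with density $\pi(r)-\nu(r)-\nu(r-\tau)1_{\{r>\tau\}}\ge0$.
\end{itemize}
Both marginals of this measure are $\pi$. For pairs of the first kind the distance in \eqref{eq:convex} is zero. For the other two kinds, \eqref{eq:touch} bounds it by $L\omega(2\tau)+\psi(s-r')$ and by $L\omega(\tau)+\psi(s-r')$, respectively. Inserting the equation for $y$ into \eqref{eq:first}, we obtain
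\[
L\,\big(2\omega(\tau)-\omega(2\tau)\big)\int_0^\infty\nu(r)\,dr\le|f_s|+|f_t|-\mathcal L\psi(s)\le CFw(s_0).
\]
Finally, $2\omega(\tau)-\omega(2\tau)\ge(2-2^\alpha)\omega(\tau)$ and $\int\nu=(2C_0\alpha\,\omega(\tau))^{-1}$. So the left hand side is at least $cL$.
\end{proof}

\begin{proposition}\label{prop:y}
Let $\Lambda\ge C_3\mathsf m^{1/\gamma}$ with $C_3$ large enough.
\begin{enumerate}
\item For every $z\in\mathcal Z$, Equation \eqref{eq:y} has a unique solution on $[0,\Lambda]$. For $0\le s\le t\le\Lambda$ it satisfies
\begin{align}
\dist(y_s,y_t)&\le C\delta(\mathsf m+\log\Lambda)\,\omega(t-s)\,w(t),\label{eq:y1}\\
\dist(y_s,y_t)&\le C\Lambda^{\alpha-\gamma}(t-s)^\gamma.\label{eq:y2}
\end{align}
\item The maps $\Theta_n:z\mapsto yz$ converge uniformly on $\mathcal Z$ to a continuous map with values in $C([0,\Lambda];M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the perturbation.} Put $E(g,z,z')=\Psi(g,z,z')-\ell(g)$ and $|g|=\dist(g,o)$. For $z,z'$ within distance $C\delta$ of $o$, we claim that
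\begin{equation}\label{eq:E}
\begin{aligned}
|E|&\le C\delta(1+|g|)&&\text{for all }g,\\
|E|&\le C|g|\,\big(\dist(z,z')+\delta|g|\big)&&\text{for }|g|\le4 .
\end{aligned}
\end{equation}
For the first bound, note that $|\ell(z^{-1}gz')-\ell(z^{-1}g)|\le|z'|$. Furthermore, the derivative in $z$ of $\ell(z^{-1}g)=\sigma(z)^{-1}\log_zg$ is at most $C(1+|g|)$.

For the second bound, $E$ is smooth and vanishes for $g=o$. Hence $E(g,z,z')-E(g,z,z)=O(|g|\dist(z,z'))$. The function $E(g,z,z)=\Ad_z\ell(z^{-1}gz)-\ell(g)$ vanishes to second order at $g=o$, and identically for $z=o$. So it is $O(\delta|g|^2)$.

\emph{Step 2: a priori bounds.} Equation \eqref{eq:y} has a unique local solution. Suppose that
\begin{equation}\label{eq:boot}
\dist(y_s,y_t)\le\omega(t-s)\,w(t)\qquad(0\le s\le t\le t_1),
\end{equation}
which is true for small $t_1$. Since $w$ decreases, the quantity $D_{t,r}=\dist(y_t,y_{t-r})$ then obeys
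\begin{equation}\label{eq:Dtr}
D_{t,r}\le\omega(r\wedge t)\,w(t)\le(r\wedge t+\eps)^\alpha+(r\wedge t+\eps)^\gamma .
\end{equation}
By \eqref{eq:good} and \eqref{eq:E}, the error $E(y_t^{-1}y_{t-r},z_t,z_{t-r})$ is at most
\[
C\delta w(t)(r+\eps)^{\alpha+\gamma}\quad\text{for }r\le1,\qquad C\delta w(t)(r\wedge\Lambda)^\alpha\quad\text{for }r\ge1 .
\]
Its integral against $\pi$ is therefore at most $C\delta w(t)\log\Lambda$.

In view of \eqref{eq:bn}, Lemma \ref{lem:Schauder} applies with $F=C\delta(\mathsf m+\log\Lambda)$ and gives \eqref{eq:y1} on $[0,t_1]$. For large $C_3$ this improves \eqref{eq:boot} by a factor $\frac12$. By continuity, the solution exists up to time $\Lambda$ and satisfies both estimates there.

From \eqref{eq:Dtr} we deduce
\[
D_{t,r}\le C\Lambda^{\alpha-\gamma}(r+\eps)^\gamma,\qquad\|D_{\cdot,r}\|_{L^2}\le C_\Lambda(r+\eps)^{\gamma+1/2}.
\]
For the second estimate, split the integral at $t=r$ and use $2(\alpha-\gamma)>1$. Now $a|\dot y_t|\le\int D_{t,r}\pi(r)dr+Cw(t)$ and $\gamma+\frac12<\alpha$. Hence
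\[
|\dot y_t|\le C\Lambda^{\alpha-\gamma}\eps^{\gamma-1},\qquad\|\dot y\|_{L^2}\le C_\Lambda\eps^{\gamma-1/2}.
\]
Using these bounds for $r\le\eps$, we obtain \eqref{eq:y2} as well as
\begin{equation}\label{eq:Nik}
\|D_{\cdot,r}\|_{L^2}\le C_\Lambda r^{\gamma+1/2}.
\end{equation}

\emph{Step 3: passage to the limit.} Choose exponents with
\[
\frac{1+H}2<\beta<\gamma+\frac12,\qquad\alpha-\gamma<\frac1q<\frac1{q'}<\frac12+\alpha-\beta .
\]
We write \eqref{eq:y} in the global chart $v=\ell(y)$ and put $u=(v,\ell(z))$. The integrand becomes a smooth function of $(u_t,u_{t-r})$ which vanishes when $v_{t-r}=v_t$. Its derivative in $v_{t-r}$ is the identity when $u_{t-r}=u_t$. It thus has the form $(I+A(u_t,u_{t-r}))(v_{t-r}-v_t)$, with $A$ smooth and zero on the diagonal. So \eqref{eq:y} becomes
\begin{equation}\label{eq:mild}
v=R_n\big(Q_n[u]v+\Upsilon_n(\cdot,u)\big).
\end{equation}
Here $\Upsilon_n(t,u_t)$ collects the terms that depend only on the present. By Section \ref{sec:scaling}, on compact sets $\Upsilon_n(t,\cdot)$ is bounded by $C_\Lambda t^{\gamma-\alpha}$ and converges uniformly. Its limit is Lipschitz with constant $C_\Lambda t^{\gamma-\alpha}$. Note that $t^{\gamma-\alpha}\in L^q$.

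Let $n_j\to\infty$ and $z_j\to z$ in $\mathcal Z$. By \eqref{eq:Nik}, the corresponding solutions $v_j$ are relatively compact in $\HH^\beta\subset C^{H/2}$. By \eqref{eq:good}, $\ell(z_j)\to\ell(z)$ in $C^{H/2}$. Lemma \ref{lem:linear} shows that every limit point of $(v_j)$ solves \eqref{eq:mild} with $n=\infty$.

This equation has at most one solution in $\HH^\beta$. Indeed, let $v,v'$ be two solutions, and let $f$ be the difference of the two brackets in \eqref{eq:mild}. Lemma \ref{lem:linear} on the interval $[0,t]$ gives
\[
\|f\|_{L^q(0,t)}\le C'\|v-v'\|_{\HH^\beta[0,t]}\le C''\|f\|_{L^{q'}(0,t)},
\]
with $C''$ independent of $t$. As $q'<q$, H\"older's inequality shows that if $f$ vanishes up to some time, then it vanishes for a fixed additional time. Hence $f=0$.

We have shown that $\Theta_{n_j}(z_j)$ converges to a limit which depends only on $z$. Since $\mathcal Z$ is compact, this proves (ii).
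\end{proof}

\section{The rough process and its Markovian lift}\label{sec:main}

We can now remove the regularization. Time is measured in the original scale unless stated otherwise. We write $\lambda_t=(X_{t+s})_{s\le0}$ for the past of a process $X$ at time $t$.

\begin{theorem}\label{thm:main}
Let $M$ be a simply connected symmetric space of nonpositive curvature, and let Assumption \ref{ass} hold. For every $\x\in\mathcal E$ there is a continuous process $(X_t)_{t\in\mathbb R}$ in $M$, adapted to the completed filtration of $W$ and with $\lambda_0=\x$, which has the following properties.
\begin{enumerate}
\item For every regularization and all $\x^n\to\x$ with $\sup_n\|\x^n\|<\infty$, the solutions of \eqref{eq:reg} converge to $X$ locally uniformly in probability.
\item For all $T>0$ and $k\ge1$,
\[
\E\sup_{0\le t\le T}\|\lambda_t\|^k\le C_{k,T}(1+\|\x\|)^{k\alpha/\gamma}.
\]
\item For every isometry $g$, the process $gX$ has the law of the solution with past $g\x$ and drift $g_*b$.
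\item For every $H'<2\alpha\gamma/(\alpha+\gamma)$, almost surely,
\[
\sigma(X_s)^{-1}\log_{X_s}X_t=\widehat W_t-\widehat W_s+O(|t-s|^{H'}),
\]
uniformly for $s\le t$ in compact subsets of $(0,\infty)$. For a constant past one may take $H'=4H/3$.
\end{enumerate}
\end{theorem}

Property (i) determines $X$ uniquely, and we call $X$ the \emph{solution} of \eqref{eq:formal}.

\begin{proof}
Fix $T$ and rescale as in Section \ref{sec:scaling}. The translations by $\x^n_0$ converge, so they do not affect convergence. On the event $\{z^n\in\mathcal Z\}$ we have $X^n=\Theta_n(z^n)$.

By Proposition \ref{prop:z} (i), (ii) and Proposition \ref{prop:y} (ii), the Prokhorov distance between the laws of $(X^n,W)$ and $(X^m,W)$ on $[0,T]$ has limit superior at most $C\varsigma$. These laws do not depend on $\Lambda$, and $\varsigma\to0$ as $\Lambda\to\infty$. Hence $(X^n,W)$ converges in law.

Now use Proposition \ref{prop:z} (iii) in place of (ii), with a diagonal argument over $\Lambda\in\mathbb N$. It shows that every subsequence of $(X^n)$ has a further subsequence which converges in probability. Each limit is a measurable function of $W$, and all limits have the same joint law with $W$. So they coincide almost surely, and the whole sequence converges.

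Interlacing two regularizations, or two sequences of pasts, shows that the limit depends on neither. It is adapted because the $X^n$ are. This proves (i).

If $z^n\in\mathcal Z$, then \eqref{eq:good} and \eqref{eq:y2} bound the $\gamma$-H\"older constant of $X^n$ on $[0,T]$ by $C\Lambda^\alpha$. Thus, for all $\Lambda\ge C_3\mathsf m^{1/\gamma}$,
\begin{equation}\label{eq:tail}
\limsup_{n\to\infty}\PP\Big(\sup_{0\le t\le T}\|\lambda^n_t\|>C\Lambda^\alpha\Big)\le C\Lambda^{1-p(H-\gamma)}.
\end{equation}
The bound passes to the limit by lower semicontinuity. Since $p$ can be arbitrarily large, (ii) follows.

The process $gX^n$ solves \eqref{eq:reg} with the transformed past and drift. Its driving noise is an integral of orthogonal maps against $W$, hence a Brownian motion. This gives (iii).

For (iv) we return to the rescaled time, and let constants depend on $\mathsf m$. Put $\zeta=\theta R_n\dot W$ and $\widehat W^n=\theta K_n*dW$. We work on the event of Proposition \ref{prop:z} (i).

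There $\mathcal L_n(\widehat W^n-\zeta)=\zeta=O(\delta)$. By the Euclidean case of Lemma \ref{lem:Schauder}, the increments of $\widehat W^n-\zeta$ are $O(\delta\,\omega(t-s))$ for $1\le s\le t\le\Lambda$. Furthermore,
\[
\ell\big((X^n_s)^{-1}X^n_t\big)=\ell(z_s^{-1}y_s^{-1}y_tz_t)=\ell(z_t)-\ell(z_s)+O\big(\delta^2+\dist(y_s,y_t)\big).
\]
Combining this with \eqref{eq:y1} and $\ell(z)=\zeta+O(\delta^2)$, we get
\[
\big|\ell((X^n_s)^{-1}X^n_t)-(\widehat W^n_t-\widehat W^n_s)\big|\le C\big(\delta^2+\delta\,\omega(t-s)\log\Lambda\big).
\]
Let $n\to\infty$, using (i) and $K_n\to K$, and undo the scaling. Outside an event of probability $C\varsigma$, for all $T/\Lambda\le s\le t\le T$,
\[
\big|\ell(X_s^{-1}X_t)-(\widehat W_t-\widehat W_s)\big|\le C\big(\Lambda^{-2\gamma}+\Lambda^{\alpha-\gamma}(t-s)^\alpha\log\Lambda\big).
\]
By the Borel--Cantelli lemma, this holds almost surely for all large $\Lambda=2^j$. Choosing $\Lambda$ of order $(t-s)^{-\alpha/(\alpha+\gamma)}$ proves the expansion.

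For a constant past we may take $\gamma$ arbitrarily close to $H$. The last claim then follows from $2\alpha/(\alpha+H)>\frac43$.
\end{proof}

We now turn to the Markovian lift. On $\mathcal E$ consider the weight
\[
\varrho(\x)=\log(e+\|\x\|).
\]
Its sublevel sets are compact and metrizable by the Arzel\`a--Ascoli theorem. Let $\mathcal B^\varrho(\mathcal E)$ be the closure of $C_b(\mathcal E)$ for the norm $\sup|f|/\varrho$.

Following \cite{DT} and \cite[Section 2]{CT}, a semigroup of positive bounded operators on $\mathcal B^\varrho(\mathcal E)$ is called \emph{generalized Feller} if its norms are bounded near $t=0$ and $P_tf\to f$ pointwise as $t\to0$. Such a semigroup is automatically strongly continuous.

\begin{theorem}\label{thm:Feller}
In the setting of Theorem \ref{thm:main}, $(\lambda_t)_{t\ge0}$ is a time homogeneous Markov process in $\mathcal E$. The operators $P_tf(\x)=\E_\x[f(\lambda_t)]$ form a generalized Feller semigroup on $\mathcal B^\varrho(\mathcal E)$.
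\end{theorem}

\begin{proof}
Let $P^n_t$ be the transition operators of the Markov processes $\lambda^n$, and let $f\in C_b(\mathcal E)$. By Theorem \ref{thm:main} (i), $P^n_tf(\x^n)\to P_tf(\x)$ whenever $\x^n\to\x$ within a sublevel set of $\varrho$. The same is true along subsequences. So on each sublevel set $P_tf$ is continuous and $P^n_tf\to P_tf$ uniformly.

A bounded function which is continuous on all sublevel sets belongs to $\mathcal B^\varrho(\mathcal E)$ \cite[Theorem 2.7]{DT}. Theorem \ref{thm:main} (ii) and Jensen's inequality give $P_t\varrho\le C_T\varrho$ for $t\le T$. By density, the $P_t$ are therefore operators on $\mathcal B^\varrho(\mathcal E)$ with locally bounded norms. The pointwise continuity at $t=0$ follows from the continuity of the paths, first for $f\in C_b(\mathcal E)$ and then by density.

Finally, for $f\in C_b(\mathcal E)$ we have $\E[f(\lambda^n_{t+s})\,|\,\mathcal F_t]=P^n_sf(\lambda^n_t)$. By \eqref{eq:tail} and the uniform convergence on sublevel sets, the right hand side converges in probability to $P_sf(\lambda_t)$. This gives the Markov property and hence the semigroup law.
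\end{proof}

\begin{remark}
Symmetry is used to cancel the noise in Proposition \ref{prop:D} and in \eqref{eq:y}, and to center the paths in \eqref{eq:PN}. Nonpositive curvature gives the global logarithm and the estimates of Section \ref{sec:global}. We do not treat general Riemannian manifolds or anisotropic noise, where we expect diverging counterterms for small $H$.
\end{remark}

\section{Invariant rough covariance models}\label{sec:cov}

We finally take $M=\mathbb S^d_{++}$ with the metric $|u|_V^2=\Tr((V^{-1}u)^2)$ and with $o$ the identity matrix. Its isometries include the congruences $V\mapsto gVg^\top$, $g\in GL_d$, and the inversion $V\mapsto V^{-1}$. The group $S$ consists of the lower triangular matrices with positive diagonal. If $V=\mathsf L\mathsf L^\top$ is the Cholesky decomposition, then
\[
\sigma(V)u=\mathsf Lu\mathsf L^\top,\qquad\log_VV'=\mathsf L\log(\mathsf L^{-1}V'\mathsf L^{-\top})\mathsf L^\top .
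\]
Here $d^\nabla V=dV-\frac12dV\,V^{-1}dV$. With $W$ a standard Brownian motion in the symmetric matrices, \eqref{eq:reg} becomes
\[
a_n\,dV_t=\Big(\int_0^\infty\log_{V_t}(V_{t-r})\pi_n(r)dr+\frac{d+1}{4a_n}V_t+b(V_t)\Big)dt+\mathsf L_t\,dW_t\,\mathsf L_t^\top .
\]
The middle term is proportional to $(d+1)K_n(0)$ and diverges, like the drift required for the Wishart equation in \cite{GO}. Theorem \ref{thm:main} shows that here the memory term compensates it. The limit exists for all $d$ and $H$, and it stays strictly positive definite. Geodesic mean reversion $b(V)=c\log_V\overline V$ is allowed. Without drift the model has the following properties.

\begin{corollary}
Let $d\ge1$ and $H\in(0,\frac12)$. Let $V$ be the solution of \eqref{eq:formal} on $\mathbb S^d_{++}$ with $b=0$ and constant past $V_0$.
\begin{enumerate}
\item For $g\in GL_d$, the processes $gVg^\top$ and $V^{-1}$ have the laws of the solutions started from $gV_0g^\top$ and $V_0^{-1}$, respectively.
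\item We have $\log\det V_t=\log\det V_0+\Tr\widehat W_t$.
\item For a portfolio $v\in\mathbb R^d\setminus\{0\}$, the law of the process $v^\top V_tv/v^\top V_0v$ depends neither on $v$ nor on $V_0$. With the unit vector $e_s=\mathsf L_s^\top v/|\mathsf L_s^\top v|$, almost surely and locally uniformly in $0<s\le t$,
\[
\log(v^\top V_tv)-\log(v^\top V_sv)=e_s^\top(\widehat W_t-\widehat W_s)e_s+O(|t-s|^{4H/3}).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is Theorem \ref{thm:main} (iii).

The function $f=\log\det$ is affine along geodesics. Therefore $\Delta f=0$ and $\langle\nabla f,\log_VV'\rangle=f(V')-f(V)$. Also $\langle\nabla f,\sigma(V)u\rangle=\Tr u$. Hence $f(V^n)=f(V_0)+K_n*d\Tr W$, and (ii) follows in the limit.

The group $GL_d$ acts transitively on the pairs $(V_0,\mathbb Rv)$, so (i) gives the first claim of (iii). For the second, write $V_t=\mathsf L_s\exp(\xi)\mathsf L_s^\top$ with $\xi=\sigma(V_s)^{-1}\log_{V_s}V_t$. The left hand side equals
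\[
\log\big(e_s^\top\exp(\xi)e_s\big)=e_s^\top\xi e_s+O(|\xi|^2),
\]
and Theorem \ref{thm:main} (iv) applies.
\end{proof}

\begin{remark}
For $d=1$ we obtain $V=V_0\exp(\widehat W)$, which is the rough Bergomi variance of \cite{BFG} up to a deterministic factor. A volatility of volatility parameter is introduced by scaling the metric. For $d\ge2$, all portfolios have the same roughness and the same volatility of volatility.

Since $V$ is continuous and adapted to $W$, log-prices can be defined by
\[
dP_t=-\tfrac12\operatorname{diag}(V_t)\,dt+\mathsf L_t\,d\widetilde B_t,
\]
where the Brownian motion $\widetilde B$ may be correlated with $W$. In contrast to \cite{CT}, we do not obtain an affine transform formula for this model.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AJ} E.~Abi Jaber, The Laplace transform of the integrated Volterra Wishart process, \emph{Math. Finance} 32 (2022).
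\bibitem{BGS} W.~Ballmann, M.~Gromov and V.~Schroeder, \emph{Manifolds of Nonpositive Curvature}, Birkh\"auser, 1985.
\bibitem{BC} F.~Baudoin and L.~Coutin, Self-similarity and fractional Brownian motions on Lie groups, arXiv:math/0603199.
\bibitem{BFG} C.~Bayer, P.~Friz and J.~Gatheral, Pricing under rough volatility, \emph{Quant. Finance} 16 (2016).
\bibitem{BGHZ} Y.~Bruned, F.~Gabriel, M.~Hairer and L.~Zambotti, Geometric stochastic heat equations, \emph{J. Amer. Math. Soc.} 35 (2022).
\bibitem{CF} I.~Chevyrev and E.~Ferrucci, Locality of rough path lifts, arXiv:2606.21049.
\bibitem{CM} I.~Chevyrev and H.~Mirsajjadi, Subcritical non-linear heat equations via spectral gap, arXiv:2608.28317.
\bibitem{Co} R.~Cont, Higher-order variation and pathwise Ito calculus on manifolds, arXiv:2608.12225.
\bibitem{CQ} L.~Coutin and Z.~Qian, Stochastic analysis, rough path analysis and fractional Brownian motions, \emph{Probab. Theory Related Fields} 122 (2002).
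\bibitem{CT} C.~Cuchiero and J.~Teichmann, Markovian lifts of positive semidefinite affine Volterra-type processes, \emph{Decis. Econ. Finance} 42 (2019).
\bibitem{DPD} G.~Da Prato and A.~Debussche, Strong solutions to the stochastic quantization equations, \emph{Ann. Probab.} 31 (2003).
\bibitem{DT} P.~D\"orsek and J.~Teichmann, A semigroup point of view on splitting schemes for stochastic (partial) differential equations, arXiv:1011.2651.
\bibitem{Do} H.~Doss, Liens entre \'equations diff\'erentielles stochastiques et ordinaires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977).
\bibitem{GJR} J.~Gatheral, T.~Jaisson and M.~Rosenbaum, Volatility is rough, \emph{Quant. Finance} 18 (2018).
\bibitem{GH} M.~Gubinelli and M.~Hofmanov\'a, Global solutions to elliptic and parabolic $\Phi^4$ models in Euclidean space, \emph{Comm. Math. Phys.} 368 (2019).
\bibitem{GO} B.~G\"unther and L.~Overbeck, Affine Volterra covariance processes and application to commodity markets, arXiv:2609.24548.
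\bibitem{Ha} M.~Hairer, Renormalisation in the presence of variance blowup, arXiv:2401.10868.
\bibitem{He} S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.
\bibitem{IL} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{Ka} H.~Karcher, Riemannian center of mass and mollifier smoothing, \emph{Comm. Pure Appl. Math.} 30 (1977).
\bibitem{KS} S.~Kusuoka and D.~Stroock, Applications of the Malliavin calculus, Part I, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984.
\bibitem{Le} D.~S.~P.~Leung, Reflective submanifolds. IV. Classification of real forms of Hermitian symmetric spaces, \emph{J. Differential Geom.} 14 (1979).
\bibitem{LOTT} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis, A diagram-free approach to the stochastic estimates in regularity structures, \emph{Invent. Math.} 237 (2024).
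\bibitem{LW} D.~Luo and J.~Wang, Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises, \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{NPR} I.~Nourdin, G.~Peccati and G.~Reinert, Second order Poincar\'e inequalities and CLTs on Wiener space, \emph{J. Funct. Anal.} 257 (2009).
\bibitem{NT} D.~Nualart and S.~Tindel, A construction of the rough path above fractional Brownian motion using Volterra's representation, \emph{Ann. Probab.} 39 (2011).
\bibitem{SSV} R.~Schilling, R.~Song and Z.~Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., De Gruyter, 2012.
\bibitem{Xu} X.~Xu, Stationary causal enhancements of fractional Brownian motion at small Hurst indices, arXiv:2611.24951.
\end{thebibliography}
\end{document}
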